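\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Optimal stability for the determination of a body\\ immersed in a time-dependent Navier--Stokes fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nor}[1]{\big\|#1\big\|}
\numberwithin{equation}{section}
\begin{document}
\maketitle

\begin{abstract}
An unknown body is immersed in a fluid governed by the time-dependent Navier--Stokes equations, in dimension two or three. We prove that one measurement of velocity and force on part of the boundary, over a long enough finite time, determines the body with stability of single logarithmic type. This rate is optimal up to the exponent. The flow is assumed regular, but its initial state is unknown and its size is unrestricted. The main step is to show that such a flow vanishes only to finite order at any point of a no-slip wall.
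\end{abstract}
{\bf Mathematics Subject Classification (2020):} Primary 35R30. Secondary 35Q30, 35B60, 76D05.\\
{\bf Keywords:} inverse problems, Navier--Stokes equations, stability estimates, unique continuation at the boundary.

\section{Introduction.}
Let $\Omega\subset\R^n$, $n=2,3$, be a container filled with a viscous incompressible fluid, and let $D\subset\subset\Omega$ be an unknown body held at rest. The velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{NS}
\left\{\begin{aligned}
\partial_tu+(u\cdot\nabla)u&=\dive\sigma(u,p)&&\text{in }(\Omega\setminus\overline D)\times(0,T),\\
\dive u&=0&&\text{in }(\Omega\setminus\overline D)\times(0,T),\\
u&=0&&\text{on }\partial D\times(0,T),
\end{aligned}\right.
\end{equation}
where $\sigma(u,p)=\nabla u+\nabla u^T-p\,\mathbb I$ is the stress tensor. An observer records $u$ and the force $\sigma(u,p)\nu$ on $\Gamma\times(0,T)$, where $\Gamma$ is an open part of $\partial\Omega$ and $\nu$ is the outer normal, and wishes to find $D$. The observer knows neither the initial velocity nor the boundary values outside $\Gamma$.

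Uniqueness theorems for obstacles in viscous fluids go back to \cite{ACFKO,DFO}. For evolution equations the initial state matters: when it is unknown, uniqueness can fail even for the heat equation \cite{BC}.

Stability was studied by Ballerini, who proved estimates of log-log type for the stationary Stokes system \cite{B1} and the stationary Navier--Stokes system \cite{B2}. The same rate was obtained in elasticity in \cite{MR}. For scalar equations the rate is a single logarithm, in both the elliptic case \cite{ABRV} and the parabolic case \cite{CRV}. As \cite{B1} explains, the difference comes from unique continuation at the boundary. Solutions of scalar equations are known to vanish to finite order there \cite{AE,CRV,EFV}. A similar result holds for clamped plates \cite{ARV}, and hence for the stream function of a stationary planar Stokes flow. For the evolution system (\ref{NS}) there are well developed Carleman estimates (see \cite{FL,FGIP}, and \cite{BCD} for the stationary Cauchy problem). However, we know of no bound on the vanishing order at the wall for (\ref{NS}), and of no uniform stability estimate for $D$.

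This paper proves both. The stability estimate has the optimal logarithmic rate, and it needs no information on the initial state beyond an a priori bound.

The main difficulty is the pressure, which prevents local solutions from gaining regularity in time. All time frequencies $\lambda$ must therefore be treated uniformly. At scales much smaller than $|\lambda|^{-1/2}$, the component of frequency $\lambda$ behaves like a stationary Stokes flow. At much larger scales it behaves like a potential flow with a thin boundary layer. The basic steps are the following.
\begin{enumerate}
\item {\it A Carleman estimate at the wall with almost logarithmic weights.} It shows that the flow near a wall point is at least of size $\exp(-Cr^{-b})$ at scale $r$, for every $b>0$. The pressure at the wall is handled by a factorization taken from Ukai \cite{U}, which we use with complex tangential frequencies.
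\item {\it A Carleman estimate across all scales.} We use pure power weights in the two regimes described above, and convex weights only in the transition between them. (Placing convexity on selected scales is an idea familiar from \cite{KT}.) The transition changes an exponent $N$ by $o(N)$. This loss is harmless because the convective term is quadratic, and a polynomial lower bound follows.
\item {\it A stability estimate of continuation from Cauchy data.} It is combined with the decay of kinetic energy between two candidate bodies, following the two-stage scheme of \cite{ABRV,MR,B1}. In a gap of width $d$ the initial state is forgotten at the rate $e^{-ct/d^2}$, which is negligible against a polynomial lower bound.
\end{enumerate}
Section 2 lists the a priori information and states Theorems \ref{main} and \ref{wall}. Section 3 deduces Theorem \ref{main} from Theorem \ref{wall} and three propositions on continuation. Theorem \ref{wall} is proved in Section 4, and the propositions in Section 5. Both sections use Carleman estimates, which are proved in Section 6.

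\section{The stability result.}
\subsection{Notations and definitions.}
We write $x=(x',x_n)$, and $B_r(x)$ for the ball of centre $x$ and radius $r$. We put $\curl v=\nabla v-\nabla v^T$, so that $\Delta v=\dive\curl v+\nabla\dive v$. In terms of $P=p+|u|^2/2$, the first equation in (\ref{NS}) reads
\begin{equation}\label{bern}
(\partial_t-\Delta)u+\nabla P=-(\curl u)u .
\end{equation}
A norm $\|\cdot\|$ without subscript is an $L^2$ norm.
\begin{definition}
An open set $G$ has boundary of class $C^3$ with constants $\rho_0,M_0$ if the following holds. At each boundary point, in suitable Cartesian coordinates centred there, $G\cap B_{\rho_0}=\{x_n>\varphi(x')\}\cap B_{\rho_0}$, where $\varphi(0)=0$, $\nabla\varphi(0)=0$ and $\sum_{j\le3}\rho_0^j\|\nabla^j\varphi\|_\infty\le M_0\rho_0$.
\end{definition}
By the scaling of (\ref{NS}) we may take $\rho_0=1$, and we do so throughout.

\subsection{A priori information.}
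(1) {\it The domain.} $\Omega$ is a bounded domain with $|\Omega|\le M_1$. Its boundary is connected and of class $C^3$ with constants $1,M_0$. The set $\Gamma$ contains $\partial\Omega\cap B_1(P_0)$ for some $P_0\in\partial\Omega$.

\smallskip\noindent
(2) {\it The obstacles.} $D\subset\Omega$ is a nonempty open set with boundary of class $C^3$ with constants $1,M_0$. We assume that $\dist(D,\partial\Omega)\ge1$ and that $\Omega\setminus\overline D$ is connected. The set $D$ may have several components.

\smallskip\noindent
(3) {\it The flow.} For some $\alpha\in(0,1)$ and $E>0$,
\begin{equation}\label{reg}
\|(u,\nabla u,\nabla^2u,\partial_tu)\|_{C^{0,\alpha}}+\|p\|_{L^\infty}\le E\quad\text{on }(\Omega\setminus\overline D)\times(0,T).
\end{equation}
No smallness of $E$ is required. A number $m>0$ will quantify the fact that the fluid is moving.

\smallskip
We call $n,M_0,M_1,\alpha,E,m$ the {\it a priori data}. Unless otherwise stated, positive constants $c,C$ depend only on them.

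\subsection{The main results.}
Let $D_1,D_2$ satisfy (2) and put $\Omega_i=\Omega\setminus\overline{D_i}$.
\begin{theorem}[Stability]\label{main}
There are $T_0,C,\beta>0$, depending only on the a priori data, with the following property. For $i=1,2$, let $(u_i,p_i)$ satisfy (\ref{NS}) and (\ref{reg}) with $D=D_i$, and let $\sup_{\Omega_i}|u_i(\cdot,T)|\ge m$. Assume that either
\[
\text{{\rm(a)} }\ T\ge T_0,\qquad\text{or}\qquad\text{{\rm(b)} }\ u_i(\cdot,0)=0\ \text{ for }i=1,2 .
\]
If $0<\epsilon<1/2$ and
\begin{equation}\label{data}
\|u_1-u_2\|_{L^2(\Gamma\times(0,T))}+\|\sigma(u_1,p_1)\nu-\sigma(u_2,p_2)\nu\|_{L^2(\Gamma\times(0,T))}\le\epsilon,
\end{equation}
then the Hausdorff distance between the boundaries satisfies
\[
d_{\mathcal H}(\partial D_1,\partial D_2)\le C|\log\epsilon|^{-\beta}.
\]
\end{theorem}
In case (a) the two initial velocities are unrelated. Stationary flows are included as a special case.

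\begin{theorem}[Finite vanishing order at the wall]\label{wall}
There are $c,K>0$, depending only on the a priori data, with the following property. Let $(u,p)$ satisfy (\ref{NS}) and (\ref{reg}). Let $I\subset(0,T)$ be an interval of length at least $m$, with $\sup_{(\Omega\setminus\overline D)\times I}|u|\ge m$. Then
\[
\int_I\int_{B_r(x_0)\setminus D}|u|^2\,dx\,dt\ge c\,r^K\qquad\text{for all }x_0\in\partial D,\ 0<r\le1 .
\]
\end{theorem}
In particular, if this integral is $O(r^N)$ for every $N$ at one wall point, then the fluid is at rest during $I$.

\begin{remark}[The waiting time is necessary]
Let $n=2$ and $\Omega=B_{10}$. The field $u=e^{-t}J_1(|x|)\,x^\perp/|x|$ solves the Navier--Stokes equations with a radial pressure. It vanishes on the two circles whose radii are the first two positive zeros of the Bessel function $J_1$. The corresponding discs give the same data for all $T$, with $m=ce^{-T}$. Thus $T_0$ must grow at least like $\log(1/m)$.
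\end{remark}

\begin{remark}[The rate is optimal up to $\beta$]
This follows from the counting argument of \cite{Ma,DR}. Consider obstacles that are small $C^3$ perturbations of $B_2$, and the stationary flows in $B_5\setminus\overline D$ driven by a fixed slow rotation of $\partial B_5$. Their restrictions to $\Omega=B_4$ satisfy our hypotheses uniformly. By interior analyticity \cite{Mo}, they are uniformly bounded in a fixed complex neighbourhood of $\partial\Omega$. Truncating Taylor series, we can cover the set of measurements by $\exp(C|\log\epsilon|^{n+1})$ sets of diameter $\epsilon$. On the other hand, bumps of height $d$ and width $Cd^{1/3}$ give $\exp(cd^{-(n-1)/3})$ obstacles at mutual distance at least $cd$. Hence two obstacles at distance at least $c|\log\epsilon|^{-3(n+1)/(n-1)}$ satisfy (\ref{data}).
\end{remark}

\section{Proof of Theorem \ref{main}.}
Let $b_i$ be the signed distance from $\partial D_i$, positive outside $D_i$. Set
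\[
d=\max_{\overline\Omega}|b_1-b_2|\ \ge\ d_{\mathcal H}(\partial D_1,\partial D_2),\qquad w=u_1-u_2 .
\]
Fix $\rho_1\in(0,1/100)$, depending on $M_0$, such that normal coordinates are uniformly regular within distance $8\rho_1$ of $\partial\Omega$ and of $\partial D_i$. Then $b_i$ is bounded in $C^2$ on $\{|b_i|\le8\rho_1\}$. By interpolation, there is $d_1\in(0,\rho_1/4)$ such that $d\le d_1$ implies
\begin{equation}\label{normals}
|\nabla b_1-\nabla b_2|\le C\sqrt d\le 1/2\quad\text{on }\{|b_1|\le4\rho_1\}.
\end{equation}
For $0<\rho\le\rho_1$, let $G^\rho$ be the unbounded component of $\{x\in\R^n:\min(b_1,b_2)>\rho\}$. It contains $\R^n\setminus\Omega$.

The proof uses Theorem \ref{wall} and the following propositions.
\begin{proposition}[Lower bound at a fixed scale]\label{fixed}
Let $(u,p)$ satisfy (\ref{NS}) and (\ref{reg}), and let $\sup|u(\cdot,t)|\ge m/2$. If $B_r(x)\subset\Omega\setminus\overline D$ and $J=(t-r,t+r)\subset(0,T)$, then $\|u\|_{L^2(B_r(x)\times J)}\ge c_r$. Here $c_r>0$ depends only on $r$ and the a priori data.
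\end{proposition}
\begin{proposition}[Continuation from Cauchy data]\label{cauchy}
Assume (\ref{data}). For $0<\rho\le\rho_1$ there are $C_\rho,\gamma_\rho>0$, depending only on $\rho$ and the a priori data, such that $|w(x,t)|\le C_\rho\epsilon^{\gamma_\rho}$ whenever $x\in\overline{G^\rho}\cap\Omega$, $\dist(x,\partial\Omega)\ge\rho_1$ and $\rho\le t\le T-\rho$.
\end{proposition}
\begin{proposition}[Improved continuation]\label{improved}
Assume (\ref{data}) and $d\le d_1$, and let $\ell>0$. There are $C,c,B>0$, depending only on $\ell$ and the a priori data, such that $|w(x,t)|\le C\epsilon^{c\rho^B}$ whenever $\min(b_1,b_2)(x)=\rho\in(0,\rho_1]$ and $\ell\le t\le T-\ell$.
\end{proposition}
Their proofs are postponed to Section 5. We also need the decay of energy in a region that is almost enclosed by walls.
\begin{lemma}\label{energy}
Let $W\subset\Omega_1$ be open, with $\partial W\subset\partial D_1\cup\{b_1=\rho\}\cup\{b_2=\rho\}$ for some $0<\rho\le\rho_1$. Let $\mu$ be the first Dirichlet eigenvalue of $-\Delta$ in $W$. If $|u_1|\le\delta$ on $\partial W\times(t_1,t_2)$, then
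\[
\int_W|u_1(t)|^2\le e^{-\mu(t-t_1)}\int_W|u_1(t_1)|^2+C\delta,\qquad t_1\le t\le t_2 .
\]
\end{lemma}
\begin{proof}
We may assume $\delta\le E$. By (\ref{bern}),
\[
\tfrac12\partial_t|u_1|^2+|\nabla u_1|^2=\dive\big(\tfrac12\nabla|u_1|^2-P_1u_1\big).
\]
The field on the right is Lipschitz, and is $O(\delta)$ on $\partial W$. Since $\partial W$ has area at most $C$, the Gauss--Green formula for sets of finite perimeter gives $\frac d{dt}\int_W|u_1|^2+2\int_W|\nabla u_1|^2\le C\delta$. Since $(|u_1|-\delta)_+\in H^1_0(W)$, we also have $\int_W|u_1|^2\le\frac2\mu\int_W|\nabla u_1|^2+C\delta^2$. As $\mu\ge c$, Gronwall's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We shall take $T_0\ge1$. In case (b) we have $T\ge m/E$. So in both cases $t_0=\min\{1,m/(2E)\}\le T$, and $\sup|u_i(\cdot,t)|\ge m/2$ for $T-t_0\le t\le T$. Put $I=(T-t_0/2,T-t_0/4)$.

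Let $d>0$. Exchanging the indices if necessary, we have $b_1(\bar x)-b_2(\bar x)=d$ at some $\bar x$. We may also assume $b_1(\bar x)\ge0\ge b_2(\bar x)$. Indeed, if $b_2(\bar x)>0$ we replace $\bar x$ by a nearest point of $\partial D_2$, and if $b_1(\bar x)<0$ by a nearest point of $\partial D_1$. Neither operation decreases $b_1-b_2$. We distinguish two situations, according to a threshold $d_0\le d_1$ fixed below.

(i) {\it $d\le d_0$.} Let $x_0$ be the projection of $\bar x$ on $\partial D_1$. Then $|x_0-\bar x|\le d$, so (\ref{normals}) gives $b_2(x_0)\le-d/2$. For $0<\rho\le d$ let $W=\{b_1>0,\ b_2<\rho\}$. Then
\[
B_{d/2}(x_0)\setminus\overline{D_1}\subset W\subset\{0<b_1<2d\},
\]
and hence $\mu\ge cd^{-2}$. At each point of $\partial W$, either $b_1\le\rho$ or $\min(b_1,b_2)=b_2=\rho$. The no-slip condition and Proposition \ref{improved} therefore give $|u_1|\le C(\rho+\epsilon^{c\rho^B})$ on $\partial W\times(T-3t_0/4,T-t_0/4)$. By Theorem \ref{wall} on $I$ (with a smaller $m$, and with $K\ge1$) and Lemma \ref{energy},
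\[
d^K\le C\big(e^{-c/d^2}+\rho+\epsilon^{c\rho^B}\big).
\]
We fix $d_0$ so small that the first term can be absorbed. We absorb the second by choosing $\rho=c\,d^K$. It follows that $d^{KB}|\log\epsilon|\le C\log(1/d)\le C/d$. This is the claim, with $\beta=1/(KB+1)$.

(ii) {\it $d>d_0$.} Either $b_1(\bar x)\ge d/2$ or $b_2(\bar x)\le-d/2$. By the regularity of the boundaries, $D_2\setminus\overline{D_1}$ then contains a ball of radius $cd_0$. This ball lies in $W=\Omega_1\setminus\overline{G^\rho}$. For $\rho\le\min(\rho_1,t_0/4)$, Proposition \ref{cauchy} gives $|u_1|\le C\rho+C_\rho\epsilon^{\gamma_\rho}$ on $\partial W\times(\rho,T-\rho)$. Also $\|u_1(\rho)\|^2\le\|u_1(0)\|^2+C\rho$. Proposition \ref{fixed} and Lemma \ref{energy} yield
\[
1\le C\big(e^{-cT}\|u_1(0)\|^2+\rho+C_\rho\epsilon^{\gamma_\rho}\big).
\]
The first term vanishes in case (b). In case (a) it contributes at most $1/3$ if $T_0$ is large. Fixing $\rho$ small, we obtain $\epsilon\ge c$. The claim is then trivial, because $d\le C$.
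\end{proof}

\section{Proof of Theorem \ref{wall}.}
\subsection{The Carleman estimates.}
We work in two settings at once. In the first, functions are complex valued and $\Lambda=\lambda\in i\R$. In the second, functions of $x$ take values in $L^2(\R_t)$, $\Lambda=\partial_t$, and $|\cdot|$ includes the $L^2(\R_t)$ norm. By Plancherel's theorem, a linear $L^2$ estimate that is uniform in $\lambda$, with a weight independent of $\lambda$, passes from the first setting to the second. The symbol $V$ denotes a constant in the first setting and a bounded function of $t$ in the second.

For a pair $U=(v,q)$ and $\tau>0$ put
\[
|v|_\tau=|\Lambda v|+|\nabla^2v|+\tau|\nabla v|+\tau^2|v|,\qquad |U|_\tau=|v|_\tau+|\nabla q|+\tau|q| .
\]
We write $|\cdot|_*$ for these expressions with $\tau=1/|x|$.

A {\it test pair} is a compactly supported pair $U$, defined on $\R^n$ or on $\{x_n\ge\varphi(x')\}$, such that $|U|_1$ and $|\dive v|_1$ are in $L^2$. When there is a wall $\{x_n=\varphi(x')\}$, we require that $v$ and $\dive v$ vanish on it. We always assume $\varphi(0)=0$ and $\nabla\varphi(0)=0$. The {\it data} of $U$ are
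\[
f=(\Lambda+V-\Delta)v+\nabla q,\qquad g=\dive v .
\]
Multiplying a no-slip solution or a test pair by a cut-off function gives a test pair. Finally, let
\[
\psi_{\tau,\theta}(x)=\tau\theta^{-1}(|x|^{-\theta}-1).
\]

\begin{theorem}[Convex weights]\label{convex}
Let $\tau\ge\tau_0$, $\tau^{-1/100}\le\theta\le1$ and $|V|\le\tau^{5/4}$.

{\rm(a)} Let $\psi=\psi_{\tau,\theta}$. Test pairs on $\R^n$ supported in $\{1/20\le|x|\le20\}$ satisfy
\begin{align}
\tau^{2/5}\nor{e^\psi(|v|+|\curl v|)}&\le C\nor{e^\psi(|f|+|g|)},\label{Ca}\\
\nor{e^\psi|U|_\tau}&\le C\tau^2\nor{e^\psi(|f|+\tau^{-1}|g|_\tau)}.\label{Cb}
\end{align}

{\rm(b)} Let $\theta\le\theta_0$, $\|\varphi\|_{C^3(|x'|\le20)}\le c\theta$ and $\psi(x)=\psi_{\tau,\theta}(x-\theta e_n)$. Test pairs on $\{x_n\ge\varphi(x')\}$ supported in $\{1/10\le|x|\le10\}$ satisfy
\begin{equation}\label{Cc}
\tau^{1/4}\nor{e^\psi\curl v}+\tau^{-3}\nor{e^\psi|U|_\tau}\le C\nor{e^\psi(|f|+|g|_\tau)}.
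\end{equation}
The positive constants $\tau_0,\theta_0,c,C$ depend only on $n$.
\end{theorem}
Note that in (b) we have $\psi=-\tau\log|x|+O(\theta\tau)$ on the annulus. We call a number $k$ {\it admissible} if $k+n/2\in\mathbb Z+1/2$.

\begin{theorem}[Almost power weights]\label{power}
There is $C_1=C_1(n)$ such that the following holds for all large $N$. For $\lambda\in i\R\setminus\{0\}$ and admissible $k\in[N/2,2N]$ there are weights $\Psi_k=\Psi_k(x,\lambda)$, Borel in $(x,\lambda)$, such that, with $s=-\log|x|$ and $N'=N^{1-1/500}$,
\begin{equation}\label{Psi}
|\Psi_k-ks|\le N'(1+|s|),\qquad|\Psi_k-\Psi_{k-1}-s|\le C_1 .
\end{equation}
Moreover, for $V=0$, test pairs on $\{x_n\ge0\}$ that vanish near $0$ satisfy
\begin{equation}\label{Cd}
\nor{e^{\Psi_k}|U|_*}\le N^{C_1}\nor{e^{\Psi_k}(|f|+|x||g|_*)}.
\end{equation}
\end{theorem}
Both theorems are proved in Section 6. We record two more tools.

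{\it Flattening.} Put $\tilde v(x',y)=(v',v_n-\nabla\varphi\cdot v')(x',y+\varphi(x'))$, transform $f$ in the same way, and put $\tilde q(x',y)=q(x',y+\varphi(x'))$. This preserves the divergence. If $V=0$ and $\|\varphi\|_{C^3}\le C$, then $(\Lambda-\Delta)\tilde v+\nabla\tilde q=\tilde f+\mathcal R\tilde U$. Here $\mathcal R$ is a linear differential operator in $x$, independent of time, and
\begin{equation}\label{flat}
|\mathcal R\tilde U|\le C|\nabla\varphi|\big(|\nabla^2\tilde v|+|\nabla\tilde q|\big)+C\big(|\nabla^2\varphi|+|\nabla^3\varphi|\big)\big(|\nabla\tilde v|+|\tilde v|\big).
\end{equation}

{\it Cut-offs in time.} An {\it $r$-cut-off} is a function $\chi\in C^1_c(\R;[0,1])$ with $r^2|\chi'|\le\chi(1+|\log\chi|)^{6/5}$. The profile $\exp(1-(1-t^2)^{-5})$ shows that an $r$-cut-off can go from $1$ to $0$ on any interval of length at least $10r^2$. By distinguishing whether $\chi\ge\exp(-\tau^{1.02})$ or not, we can write, for large $\tau$,
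\begin{equation}\label{chi}
r^2\chi'=-V\chi+\chi_1,\qquad|V|\le\tau^{5/4},\qquad|\chi_1|\le\exp(-\tfrac12\tau^{1.02}).
\end{equation}

\subsection{The vanishing order.}
Take $x_0=0$, with the wall given by $x_n=\varphi(x')$, and put $\mathcal B_r=B_r\setminus\overline D$ for $r\le\rho_1$. After shrinking $I$ and translating time, we may assume that $I=(-t_1,t_1)$, with $t_1$ depending only on the a priori data, and that $\sup|u(\cdot,0)|\ge m/2$. Let $U=(u,P)$, where we subtract a function of time so that $P(0,t)=0$. For $0\le\ell<1$ put $I_\ell=(1-\ell)I$. For a cut-off $\chi$ supported in $I$, define
\[
M(r,\ell)=\nor{|U|_{1/r}}_{L^2(\mathcal B_r\times I_\ell)},\qquad M_\chi(r)=\nor{|\chi U|_{1/r}}_{L^2(\mathcal B_r\times\R)} .
\]
Since $|u|+|P|\le Cr$ on $\mathcal B_r$, we have $M(r,\ell)\le C$. Also $M(r',\ell)\le(r/r')^2M(r,\ell)$ for $r'\le r$. If $\chi$ is an $r$-cut-off equal to $1$ on $I_\ell$ and vanishing outside $I_{\ell'}$, then $M(r,\ell)\le M_\chi(r)\le CM(r,\ell')$.

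Let $S=\sup_{\mathcal B_r\times I_\ell}|u|$ and $\ell\le1/2$. Since $u$ is Lipschitz and $S\le Cr$, we have $|u|\ge S/2$ on a subset of measure at least $cS^{n+1}$. As $n\le3$, this gives
\begin{equation}\label{sup}
\sup_{\mathcal B_r\times I_\ell}|u|\le CM(r,\ell)^{1/3}.
\end{equation}

\medskip\noindent
{\bf Step 1.} {\it Let $0<\theta\le\theta_0$, $r\le c\theta$ and $\tau\ge\tau_1(\theta)$. For every $r$-cut-off $\chi$ supported in $I$,
\begin{equation}\label{three}
M_\chi(r)\le e^{C\theta\tau}\big(e^\tau M_\chi(r/e)+e^{-\tau}M_\chi(er)\big)+\exp(-\tau^{1.01}),
\end{equation}
where $C$ is independent of $\theta$.}
\begin{proof}
Rescale space by $r$ and time by $r^2$. The new wall has $C^3$ norm at most $Cr$. By (\ref{bern}) and (\ref{chi}), the rescaled pair $(v,q)=(\chi u,r\chi P)$ satisfies
\[
|(\partial_t+V-\Delta)v+\nabla q|\le Cr|\curl v|+|\chi_1u| .
\]
Multiply it by a radial cut-off equal to $1$ for $e^{-1}\le|x|\le e^{1-\theta}$ and supported in $e^{-1-\theta}\le|x|\le e$, and apply (\ref{Cc}). The term $Cr|\curl v|$ is absorbed. The commutators are at most $C\tau^3|(v,q)|_1$, and they are supported in the two transition shells.

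On the inner shell $\psi\le\tau+C\theta\tau$, and on the outer shell $\psi\le-\tau+C\theta\tau$. For $e^{-1}\le|x|\le1$ we have $\psi\ge-C\theta\tau$. Powers of $\tau$ are absorbed in $e^{C\theta\tau}$. In the original variables, the remaining term is at most $e^{C\tau}r^{-2}\|\chi_1u\|_{L^2(\mathcal B_{er}\times I)}\le\exp(-\tau^{1.01})$.
\end{proof}

\noindent
{\bf Step 2.} {\it For every $b>0$ there is $C_b$ such that}
\begin{equation}\label{stretched}
M(r,1/2)\ge\exp(-C_br^{-b}),\qquad0<r\le\rho_1 .
\end{equation}
\begin{proof}
Fix $\theta$ small in terms of $b$. Fix $r_0\le c\theta$ and an $r_0$-cut-off $\chi$ equal to $1$ on $I_{3/4}$ and vanishing outside $I_{1/2}$. Put $a_j=M_\chi(r_0e^{-j})$ and $h_j=h_0e^{bj}$. By Proposition \ref{fixed}, for large $h_0$ we have $a_0\ge e^{-h_0}$ and $a_1\ge e^{-h_1}a_0$.

Suppose that $a_i\ge e^{-h_i}a_{i-1}$ for $1\le i\le j$. Then $a_j\ge\exp(-h_j/(1-e^{-b}))$. Apply (\ref{three}) at $r=r_0e^{-j}$ with $\tau=e^{b/2}h_j$. For small $\theta$ and large $h_0$, the term containing $a_{j-1}$ and the last term are each at most $a_j/4$. Hence
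\[
a_{j+1}\ge\tfrac12e^{-(1+C\theta)\tau}a_j\ge e^{-h_{j+1}}a_j .
\]
By induction the lower bound for $a_j$ holds for all $j$, and (\ref{stretched}) follows.
\end{proof}

\noindent
{\bf Step 3.} {\it There is $A=A(n)$ such that the following holds for all large integers $N$. If $M(r_1,0)\le r_1^{3N}$ for some $r_1\le\rho_1$, then}
\begin{equation}\label{upper}
M(r,1/2)\le(2N^Ar)^N\qquad\text{for }r_1\le r\le\rho_1 .
\end{equation}
\begin{proof}
Throughout, $N$ is large in terms of the a priori data. Maximize $(\ell/r)^NM(r,\ell)$ over $r_1\le r\le\rho_1$ and $0\le\ell\le1/2$. It suffices to exclude that the maximum exceeds $N^{AN}$. Suppose that it does. Let $(r_*,\ell)$ be a maximum point and put $M_*=M(r_*,\ell)$. Then
\[
r_*\le2N^{-A}\ell,\qquad M_*\ge r_*^N .
\]
With $\ell'=(1-1/N)\ell$, we have
\begin{align}
M(r,0)&\le16r_1^{3N}\le e^{-N}M_*(r/r_*)^{2N}&&\text{for }r_1/4\le r\le r_1,\label{inner}\\
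M(r,\ell')&\le4M_*(r/r_*)^N&&\text{for }r_1/4\le r\le\rho_1.\label{growth}
\end{align}
The first line uses that $r_1\le r_*$ is small. The second follows from the first and from maximality.

Apply (\ref{three}) at $r_*$, with $\tau=N/2$, a small fixed $\theta$, and a cut-off between $I_\ell$ and $I_{\ell'}$. Since $M(r_*/e,\ell')\le Ce^{-N}$ and $M(er_*,\ell')\le C$, we get $M_*\le e^{-N/3}$. By (\ref{sup}) and (\ref{growth}),
\begin{equation}\label{small}
|u(x,t)|\le Ce^{-N/9}(|x|/r_*)^{N/3}\qquad\text{for }r_1/4\le|x|\le\rho_1,\ t\in I_{\ell'} .
\end{equation}

{\it Rescaling.} Rescale space by $r_*$ and time by $r_*^2$. Divide the pair by a constant so that the norm corresponding to $M_*$ equals $1$. Then flatten the wall. Flattening changes $|x|$ by a factor $1+O(r_*)$, so it changes $|x|^N$ by a bounded factor. We denote the new pair by $U=(v,q)$ and the rescaled intervals $I_\ell\subset I_{\ell'}$ by $\hat I\subset\hat I'$. We put $\varrho=r_1/r_*$. On $\{\varrho/3\le|x|\le6/5,\ x_n>0\}\times\hat I'$, (\ref{bern}), (\ref{flat}) and (\ref{small}) give $\dive v=0$ and
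\begin{gather*}
(\partial_t-\Delta)v+\nabla q=\mathcal RU+F,\\
|\mathcal RU|\le CN^{-A}|U|_*,\qquad|F|\le Ce^{-N/9}|x|^{N/3}|U|_* .
\end{gather*}
Summing (\ref{growth}) and (\ref{inner}) over shells of ratio $e^{1/N}$, we obtain
\begin{equation}\label{sums}
\begin{aligned}
\nor{|x|^{1-N}|U|_*}_{L^2(\{\varrho/3<|x|<6/5\}\times\hat I')}&\le CN,\\
\nor{|x|^{-2N}|U|_*}_{L^2(\{\varrho/3<|x|<\varrho/2\}\times\hat I')}&\le CNe^{-N}.
\end{aligned}
\end{equation}

{\it Cut-offs.} Let $\eta(x)$ equal $1$ for $\varrho/2\le|x|\le11/10$ and be supported in $\varrho/3\le|x|\le6/5$, with $|\nabla^j\eta|\le C|x|^{-j}$ for $j\le3$. The margin between $\hat I$ and $\hat I'$ is $t_1\ell/(Nr_*^2)\ge cN^{2A-1}$. Convolving an indicator function with $N$ equal bump functions, we find a smooth $\chi(t)$, equal to $1$ on $\hat I$ and supported in $\hat I'$, such that
\[
|\chi^{(j)}|\le(CN^{2-2A})^j\le N^{-Aj},\qquad0\le j\le N,
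\]
provided $A\ge3$. The pairs $U_j=(v_j,q_j)=\chi^{(j)}\eta U$ satisfy
\[
(\partial_t-\Delta)v_j+\nabla q_j=\mathcal RU_j+v_{j+1}+f_j,\qquad\dive v_j=g_j,
\]
where $f_j$ and $g_j$ vanish for $t\notin\hat I'$, and
\[
|f_j|+|x||g_j|_*\le CN^{-Aj}\big(\eta|F|+\mathbf 1_{\operatorname{supp}\nabla\eta}|U|_*\big).
\]

{\it Iteration.} Choose an admissible $k_0$ with $|k_0-21N/20|\le1$. Put $k_j=k_0-j$ for $0\le j\le J:=\lceil N/10\rceil$. Denoting the Fourier transform in time by $\widehat{\ \ }$, set
\[
X_j^2=\int_\R\nor{e^{\Psi_{k_j}(\cdot,i\xi)}|\widehat U_j(\cdot,\xi)|_*}^2\,d\xi .
\]
Let $S_j$ be the same weighted norm of $|\widehat f_j|+|x||\widehat g_j|_*$. We apply (\ref{Cd}) at each frequency. If $A>C_1$, the term $\mathcal R\widehat U_j$ is absorbed. By (\ref{Psi}),
\[
e^{\Psi_{k_j}}|\widehat v_{j+1}|\le Ce^{\Psi_{k_{j+1}}}|x|^{-1}|\widehat v_{j+1}|\le Ce^{\Psi_{k_{j+1}}}|\widehat U_{j+1}|_* .
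\]
Therefore
\begin{equation}\label{iter}
X_j\le N^{C_1+1}(X_{j+1}+S_j),\qquad0\le j<J .
\end{equation}
For $|x|\le6/5$, (\ref{Psi}) gives bounds that do not depend on the frequency:
\begin{gather*}
e^{\Psi_{k_J}}\le2^Je^{2N'}|x|^{1-N},\qquad e^{\Psi_{k_j}}\le2^je^{2N'}\omega(x),\\
\text{where }\ \omega(x)=|x|^{-k_0}\max(1,|x|^{-N'}).
\end{gather*}
The function $\omega$ satisfies
\begin{align*}
\omega\,e^{-N/9}|x|^{N/3}&\le e^{-N/20}|x|^{1-N}&&\text{for }|x|\le6/5,\\
\omega&\le(11/10)^{-N/20}|x|^{1-N}&&\text{for }|x|\ge11/10,\\
\omega&\le|x|^{-2N}&&\text{for }|x|\le1 .
\end{align*}
These three inequalities control the convective term, the outer commutator and the inner commutator, respectively. By Plancherel's theorem and (\ref{sums}),
\[
S_j\le(2N^{-A})^je^{-cN},\qquad X_J\le CNe^{2N'}(2N^{-A})^J .
\]
We fix $A=C_1+3$. Iterating (\ref{iter}) then gives $X_0\le e^{-cN}$, with a smaller $c$.

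Finally, $\Psi_{k_0}\ge-3N'$ for $|x|\le1+1/N$, and $N'=o(N)$. Hence the $L^2$ norm of $|U|_*$ on $\{\varrho/2\le|x|\le1+1/N\}\times\hat I$ is at most $e^{-cN/2}$. On $\{|x|\le\varrho/2\}\times\hat I$, the norm of $|U|_1$ is at most $Ce^{-N}$, by (\ref{inner}). This contradicts the normalization of $M_*$ to $1$.
\end{proof}

\noindent
{\bf Conclusion.} Let $b=1/(2A)$ and $r_N=N^{-A}/(2e)$. At $r=r_N$, inequalities (\ref{stretched}) and (\ref{upper}) would give $\exp(-C\sqrt N)\le e^{-N}$. Fix $N$ so large that this is false. Step 3 then shows that
\[
M(r,0)>r^{3N}\qquad\text{for all }r\le r_N .
\]
By interpolation with (\ref{reg}), the functions $u,\nabla u,\nabla^2u,\partial_tu$ are bounded on $\mathcal B_r\times I$ by $Cr^{-C}\|u\|^\gamma_{L^2(\mathcal B_r\times I)}$, for some $\gamma=\gamma(n,\alpha)>0$. The same bound follows for $\nabla P$ from (\ref{bern}), and for $P$ because $P(0,t)=0$. Hence $r^{3N}\le Cr^{-C}\|u\|^\gamma_{L^2(\mathcal B_r\times I)}$ for $r\le r_N$. Larger radii follow by monotonicity. \qed

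\section{Stability of continuation from Cauchy data.}
In this section $w=u_1-u_2$ and $q=P_1-P_2$, where the two flows satisfy (\ref{reg}). We allow $u_2=0$. By (\ref{bern}), wherever both flows are defined,
\begin{equation}\label{diff}
|(\partial_t-\Delta)w+\nabla q|\le C(|w|+|\curl w|),\qquad\dive w=0 .
\end{equation}
We write $J_r(t)=(t-12r^2,t+12r^2)$.

\begin{lemma}\label{cyl}
{\rm(a)} If $r\le1$ and both flows are defined in $B_{4r}(x)\times J_r(t)$, then
\[
\sup_{B_{2r}(x)}|w(\cdot,t)|\le C\Big(\sup_{B_r(x)\times J_r(t)}|w|\Big)^\gamma,
\]
where $C$ and $\gamma\in(0,1)$ depend only on $n,\alpha,E$.

{\rm(b)} Assume (\ref{data}), and let $r\le\rho_1$ and $J_r(t)\subset(0,T)$. Then $|w(\cdot,t)|\le C_r\epsilon^\gamma$ on $B_{r/4}(P_0-r\nu/2)$, where $\nu=\nu(P_0)$.
\end{lemma}
\begin{proof}
(a) Rescale to $r=1$, $x=0$, $t=0$, without changing the amplitude of $w$. This preserves (\ref{diff}) and the bounds on the derivatives of $w$. Normalize $q(0,t)=0$, and let $\delta$ be the supremum on the right-hand side. By interpolation and (\ref{diff}), we have $|w|+|\nabla w|+|q|\le C\delta^{\gamma'}$ on $B_1\times J_1(0)$, for some $\gamma'>0$.

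Let $\chi$ be a $1$-cut-off equal to $1$ on $(-1,1)$ and supported in $J_1(0)$. Let $\eta$ equal $1$ for $1\le|x|\le3$ and be supported in $1/2\le|x|<4$. Apply (\ref{Ca}) with $\theta=1$ to $\chi\eta(w,q)$, using (\ref{chi}). The right-hand side of (\ref{diff}) is absorbed. We have $\psi\le\tau$ on the inner shell, $\psi\le-2\tau/3$ on the outer shell, and $\psi\ge-\tau/2$ in $B_2$. So for all large $\tau$,
\[
\|w\|_{L^2(B_2\times(-1,1))}\le C\big(e^{2\tau}\delta^{\gamma'}+e^{-\tau/6}\big).
\]
We optimize in $\tau$, and use the Lipschitz bound to pass to the supremum.

(b) We may assume that $\epsilon$ is small in terms of $r$. On $(\partial\Omega\cap B_{1/2}(P_0))\times J_r(t)$, interpolation bounds the tangential derivatives of $w$ by $C\epsilon^{1/2}$ in $L^2$. The equation $\dive w=0$ gives the same bound for $\nu\cdot\partial_\nu w$. The tangential and normal parts of the measured force then give it for the rest of $\partial_\nu w$ and for $q$.

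Let $h=\epsilon^{1/4}$. Multiply $(w,q)$ by a cut-off that vanishes within distance $h/2$ of $\partial\Omega$ and equals $1$ beyond distance $h$, and extend it by zero outside $\Omega$. This creates errors in (\ref{diff}) that are supported in the layer of thickness $h$ and bounded by $C(h^{-2}|w|+h^{-1}|\nabla w|+h^{-1}|q|)$. By Taylor's formula along the normal and (\ref{reg}), their $L^2$ norm near $P_0$ is at most $Ch^{1/2}$. We now repeat the proof of (a) with centre $P_0+r\nu$, keeping the given normalization of $q$. The pair vanishes in $B_r(P_0+r\nu)$, and $C_rh^{1/2}$ takes the place of $\delta^{\gamma'}$.
\end{proof}

We use part (a) along chains of balls. Let $Z$ be a connected set, and suppose that both flows are defined in its $\rho$-neighbourhood, contained in $\Omega$. A maximal $\rho/8$-separated subset of $Z$ has at most $C\rho^{-n}$ points. So any two points $x,x'\in Z$ are joined by a polygonal path of length at most $C\rho^{1-n}$ that stays within $\rho/2$ of $Z$. Iterating (a) along this path with step $r\le\rho/8$ enlarges the time interval by at most $C\rho^{1-n}r$. Thus, given $\ell>0$, for all small $r$ we have
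\begin{equation}\label{chain}
\sup_{B_r(x')}|w(\cdot,t)|\le C\Big(\sup_{B_r(x)\times(t-\ell,t+\ell)}|w|\Big)^{\gamma(\rho,r)} .
\end{equation}

\begin{proof}[Proof of Proposition \ref{fixed}]
For $\rho\le\rho_1$, let $Z$ be the set of points of $\Omega\setminus\overline D$ at distance at least $\rho$ from its boundary. It is connected, being the image of $\Omega\setminus\overline D$ under a retraction along the normals. If $\rho$ is small in terms of $r$ and the a priori data, then $Z$ contains $x$ and a point $x'$ with $|u(x',t)|\ge m/4$. Estimate (\ref{chain}), with $u_2=0$, bounds the supremum of $|u|$ on $B_{r/2}(x)\times(t-r/2,t+r/2)$ from below. The Lipschitz bound turns this into a lower bound in $L^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cauchy}]
By continuity we may assume $x\in G^\rho$. A path in $G^\rho$ from $x$ to $\partial\Omega$ meets the connected surface $\Sigma=\{z\in\Omega:\dist(z,\partial\Omega)=\rho_1\}$. Let $Z$ consist of this path up to its first point on $\Sigma$, the surface $\Sigma$, and the normal segment from $\Sigma$ to $P_0-\rho\nu/2$. Both flows are defined within distance $\rho/2$ of $Z$. We combine Lemma \ref{cyl}(b), for $r=\rho$, with (\ref{chain}), for $\ell=\rho/2$.
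\end{proof}

\begin{proof}[Proof of Proposition \ref{improved}]
Let $x_s=x+s\nabla b_1(x)$ for $0\le s\le2\rho_1$. By (\ref{normals}), $\min(b_1,b_2)(x_s)\ge\rho+s/2$. The set $\{b_1>\rho_1\}$ is connected and unbounded, so it lies in $G^{\rho'}$ for every $\rho'\le\rho_1/2$. Proposition \ref{cauchy} therefore gives $|w|\le C\epsilon^c$ on $B_{\rho_1}(x_{2\rho_1})\times(\ell/2,T-\ell/2)$.

We move from $x_{2\rho_1}$ to $x$, applying Lemma \ref{cyl}(a) at $x_s$ with radius and step $c_0(\rho+s)$. The radii decrease geometrically. So the total loss of time is less than $\ell/2$ if $c_0$ is small, and the number of steps is $S\le C\log(1/\rho)$. The final exponent is $c\gamma^S\ge c\rho^B$. The multiplicative constants stay bounded because $\sum\gamma^j<\infty$.
\end{proof}

\section{Proof of Theorems \ref{convex} and \ref{power}.}
In this section constants depend only on $n$, unless another dependence is indicated.

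\subsection{The interior estimate.}
\begin{proof}[Proof of Theorem \ref{convex}(a)]
Let $z\in H^1$ be a scalar function supported in the annulus, with $(\Lambda+V-\Delta)z=F_0+\dive F_1$. We claim that
\begin{equation}\label{scalar}
(\theta\tau)^{1/2}\|e^\psi z\|\le C\mathcal F,\qquad\mathcal F=\nor{e^\psi(\tau^{-1}|F_0|+|F_1|)} .
\end{equation}
Since $\tau^{-1}|V|\le\tau^{1/4}$, the potential can be absorbed. So we may take $V=0$ and $\Lambda=\lambda$.

For $\phi\in H^2$ supported in $\{1/40\le|x|\le40\}$, write $e^\psi(\lambda-\Delta)(e^{-\psi}\phi)=\mathsf S\phi+\mathsf A\phi$, where
\[
\mathsf S=-\Delta-|\nabla\psi|^2,\qquad\mathsf A=2\nabla\psi\cdot\nabla+\Delta\psi+\lambda .
\]
Integration by parts gives
\[
2\re\langle\mathsf S\phi,\mathsf A\phi\rangle=\int4\nabla^2\psi(\nabla\phi,\nabla\bar\phi)+\big(4\nabla^2\psi(\nabla\psi,\nabla\psi)-\Delta^2\psi\big)|\phi|^2 .
\]
With $a=\tau|x|^{-\theta-2}$ we have $\nabla^2\psi\ge-a\mathbb I$ and $\nabla^2\psi(\nabla\psi,\nabla\psi)=(1+\theta)a|\nabla\psi|^2$. Also $\int a(|\nabla\phi|^2-|\nabla\psi|^2|\phi|^2)=\re\langle\mathsf S\phi,a\phi\rangle+O(\tau)\|\phi\|^2$. Hence
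\begin{equation}\label{comm}
\|\mathsf S\phi+\mathsf A\phi\|^2\ge(c\theta\tau^3-C\tau^2)\|\phi\|^2\ge\tfrac c2\theta\tau^3\|\phi\|^2 .
\end{equation}
Now solve $(\lambda-\Delta+C'\tau^2)z_1=F_0+\dive F_1$ in $\{1/40<|x|<40\}$, with zero boundary values. For $C'$ large, testing with $e^{2\psi}\bar z_1$ gives $\tau\|e^\psi z_1\|+\|e^\psi\nabla z_1\|\le C\mathcal F$. Let $\eta$ be a cut-off in this annulus, equal to $1$ near the smaller one. Then
\[
(\lambda-\Delta)(z-\eta z_1)=C'\tau^2\eta z_1+[\Delta,\eta]z_1 ,
\]
and (\ref{comm}) yields (\ref{scalar}).

We apply (\ref{scalar}) to the equations
\begin{gather*}
(\Lambda+V-\Delta)\curl v=\curl f,\qquad\Delta v=\dive\curl v+\nabla g,\\
\Delta q=\dive f-(\Lambda+V-\Delta)g .
\end{gather*}
The first two give (\ref{Ca}). The third gives $\|e^\psi q\|\le C\mathcal F'$, where $\mathcal F'=\|e^\psi(|f|+\tau^{-1}|g|_\tau)\|$. Testing it with $e^{2\psi}\bar q$ gives $\|e^\psi\nabla q\|\le C\tau\mathcal F'$. Finally, applying the Fourier transform to $e^\psi v$ shows that
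\[
\nor{e^\psi|v|_\tau}\le C\|e^\psi(\Lambda-\Delta)v\|+C\tau^2\|e^\psi v\| .
\]
This proves (\ref{Cb}).
\end{proof}

\subsection{The estimate at the wall.}
\begin{lemma}\label{slab}
Let $V=0$, and let $U$ be a test pair on $\{x_n\ge0\}$.

{\rm(a)} Let $\zeta\in\R^n$ satisfy $\zeta_n\ge0$ and $c_0\le|\zeta'|\le|\zeta|\le1/c_0$. If $U=0$ for $x_n\ge R$, where $R\ge1$, then
\[
\nor{e^{\zeta\cdot x}|U|_1}\le C(c_0)R^7\nor{e^{\zeta\cdot x}(|f|+|g|_1)} .
\]

{\rm(b)} For every $\tau>0$, $\ \nor{|U|_\tau}\le C\nor{|f|+\tau^{-1}|g|_\tau+\tau|q|+\tau^2|v|}$.
\end{lemma}
\begin{proof}
We may take $\Lambda=\lambda$. Write $y=x_n$.

(a) Take the Fourier transform in $x'$ at the complex frequency $z=\xi+i\zeta'$. It suffices to prove the corresponding estimate in $L^2(e^{2\zeta_ny}dy)$, uniformly in $\xi$ and $\lambda$. Since $|z|\ge c_0$, subtracting $-i\bar zg/|z|^2$ from $v'$ reduces us to $g=0$. This preserves the conditions at $y=0$ and $y\ge R$.

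Let $\mu^2=z\cdot z$ and $\mu_\lambda^2=\mu^2+\lambda$, where both roots have nonnegative real part. Since $\re\mu^2=\re\mu_\lambda^2=|\xi|^2-|\zeta'|^2\ge-C$, we have
\[
1+\re\mu\approx1+|\mu|\approx|z|,\qquad1+\re\mu_\lambda\approx1+|\mu_\lambda|\approx(|z|^2+|\lambda|)^{1/2}.
\]
Let $a\in\{0,\mu,\mu_\lambda\}$ and let $\phi$ vanish for $y\ge R$. Then
\begin{equation}\label{ode}
(1+|a|)\|\phi\|+\|\partial_y\phi\|\le CR\|(\partial_y\mp a)\phi\|,
\end{equation}
where for the sign $+$ we also require $\phi(0)=0$. To see this, conjugate by $e^{\zeta_ny}$. For the sign $-$, integrate from $y=R$. For the sign $+$, integrate from $y=0$ if $\re a\ge\zeta_n$, and from $y=R$ otherwise. In each case the kernel has $L^1$ norm at most $CR/(1+|a|)$. Using (\ref{ode}) twice gives, when $\phi(0)=0$,
\begin{equation}\label{ode2}
[\phi]:=\sum_{j\le2}(1+|\mu_\lambda|)^{2-j}\|\partial_y^j\phi\|\le CR^2\|(\mu_\lambda^2-\partial_y^2)\phi\| .
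\end{equation}
Following \cite{U}, set
\[
\Pi=(\partial_y+\mu)q-f_n,\qquad\Theta=(\partial_y+\mu)v_n=\mu v_n-iz\cdot v' .
\]
Then $\Theta(0)=0$, and the equations give
\[
(\partial_y-\mu)\Pi=iz\cdot f'+\mu f_n,\qquad(\mu_\lambda^2-\partial_y^2)\Theta=-\mu\Pi-iz\cdot f' .
\]
Thus $\|\Pi\|\le CR\|f\|$ and $[\Theta]\le CR^3|z|\|f\|$.

By (\ref{ode}), $|z|\|v_n\|+\|\partial_yv_n\|\le CR\|\Theta\|$. Also $\partial_y^2v_n=\partial_y\Theta-\mu\partial_yv_n$. It follows that $\|(\mu_\lambda^2-\partial_y^2)v_n\|\le CR^4\|f\|$. The normal component of the equation gives the same bound for $\partial_yq$, and the definition of $\Pi$ gives it for $\mu q$. Using (\ref{ode}) with $a=0$, we get $|z|\|q\|\le CR^5\|f\|$. Finally, (\ref{ode2}) gives $[v]\le CR^7\|f\|$.

(b) By scaling we may take $\tau=1$. We use real frequencies $z=\xi$. For $|\xi|\ge1$ the proof of (a) applies with a constant in place of $R$. Indeed, $\re\mu,\re\mu_\lambda\ge1$, and the case $a=0$ is not needed.

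For $|\xi|\le1$, the function $\phi=\partial_yq-f_n$ satisfies
\[
\partial_y\phi=|\xi|^2q+i\xi\cdot f'-(\mu_\lambda^2-\partial_y^2)g .
\]
Comparing $\phi(y)$ with a smooth average of $\phi$ over $(y,y+1)$ gives $\|\phi\|\le C(\|\partial_y\phi\|+\|q\|+\|f\|)$. This bounds $\partial_yq$. The bound for $v$ then follows from the Dirichlet problem for $1+\mu_\lambda^2-\partial_y^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}(b)]
Put $y=x_n-\varphi(x')$ and $R=\tau^{1/50}$. On the wall,
\[
-(x-\theta e_n)\cdot(-\nabla\varphi,1)=\theta-\varphi+x'\cdot\nabla\varphi\ge\theta/2 ,
\]
so the inward normal derivative of $\psi$ is at least $c\theta\tau$. Let $\tilde\psi=\psi-c'\theta\tau y$, with $c'>0$ small. This weight still has nonnegative inward normal derivative. Its tangential gradient is comparable to $\tau$ on the relevant part of the wall, and $|\nabla\tilde\psi|+|\nabla^2\tilde\psi|\le C\tau$.

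{\it The boundary layer.} We claim that test pairs supported in the annulus and in $\{y\le R/\tau\}$ satisfy
\begin{equation}\label{layer}
\nor{e^{\tilde\psi}|U|_\tau}\le CR^7\nor{e^{\tilde\psi}(|f|+\tau^{-1}|g|_\tau)} .
\end{equation}
Take a partition of unity subordinate to balls of radius $\tau^{-1/2}$, centred on the wall, with bounded overlap. In each ball, choose coordinates adapted to the tangent plane at the centre, and flatten. The weight then differs from an affine function by $O(1)$, and Lemma \ref{slab}(a) applies after dilation by $\tau$. The partition of unity, the remainder (\ref{flat}) and the term $Vv$ add at most $C\tau^{-1/2}|U|_\tau$ to $|f|+\tau^{-1}|g|_\tau$. We sum the squares of the local estimates. The errors are absorbed because $R^7\tau^{-1/2}$ is small, and this proves (\ref{layer}).

{\it General test pairs.} Set
\begin{gather*}
X=\nor{e^\psi|U|_\tau},\qquad X_0=\nor{e^\psi|U|_\tau}_{L^2(y<2/\tau)},\\
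\mathcal F=\nor{e^\psi(|f|+|g|_\tau)} .
\end{gather*}
Let $\eta$ be a smooth function equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Apply (\ref{layer}) to $\eta(\tau y/R)U$. The commutators are at most $C|U|_\tau$, and they are supported where $\tilde\psi\le\psi-c\theta R$. Hence
\[
X_0\le CR^7(\mathcal F+e^{-c\theta R}X).
\]
Next apply part (a), with centre $\theta e_n$, to $(1-\eta(\tau y/2))U$ extended by zero. This gives
\[
X\le C\tau^2(\mathcal F+X_0),\qquad\|e^\psi\curl v\|\le C\tau^{-2/5}(\mathcal F+X_0).
\]
Since $\theta R\ge\tau^{1/100}$, the term $e^{-c\theta R}X$ can be absorbed. So $X_0\le C\tau^{7/50}\mathcal F$, and (\ref{Cc}) follows.
\end{proof}

\subsection{Power weights away from the transition.}
\begin{lemma}\label{gap}
There is $C_0=C_0(n)$ such that the following holds for large admissible $k$, with $\Lambda=\lambda$ and $V=0$. Let $U$ be a test pair on $\{x_n\ge0\}$ that vanishes near $0$. Suppose that it is supported either in $\{|\lambda||x|^2\le k^{-C_0}\}$ or in $\{|\lambda||x|^2\ge k^{C_0}\}$. Then
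\[
X:=\nor{|x|^{-k}|U|_*}\le k^C\mathcal F,\qquad\text{where }\mathcal F=\nor{|x|^{-k}(|f|+|x||g|_*)} .
\]
\end{lemma}
\begin{proof}
The exponents $C$ below do not depend on $C_0$. Put
\[
\delta=k^{-C_0},\qquad y=x_n,\qquad Q=\nor{|x|^{-k-1}q},\qquad Z=\nor{|x|^{-k-2}v}.
\]
Split $|x|^{-k}U$ by a dyadic partition of unity. Apply Lemma \ref{slab}(b) to the piece at $|x|\approx r$, with $\tau=C'k/r$. The commutators are at most $(C/C')|x|^{-k}|U|_\tau$, so for large $C'$ they are absorbed after summation. Thus
\begin{equation}\label{XQZ}
X\le k^C(\mathcal F+Q+Z).
\end{equation}

We estimate $Q$ and $Z$ by duality, using a classical fact. For large admissible $l$ and $h\in C_c^\infty(\R^n\setminus\{0\})$, there is a smooth solution of $\Delta\phi=h$ in $\R^n\setminus\{0\}$ with
\begin{equation}\label{mellin}
\sum_{j\le2}\nor{|x|^{l-2+j}\nabla^j\phi}\le Cl^2\nor{|x|^lh} .
\end{equation}
If $h$ is odd or even in $y$, then so is $\phi$. Indeed, $|x|^2\Delta$ multiplies $|x|^aY_i$, where $Y_i$ is a spherical harmonic of degree $i$, by $(a-i)(a+i+n-2)$. On the line $\re a=2-l-n/2\in\mathbb Z+1/2$ this factor has modulus at least $1/4$. The Mellin transform therefore gives $\phi$ and the bound for $j=0$. Interior estimates on balls of radius $|x|/l$ give the rest.

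{\it Small scales.} Let $F=f-\lambda v$ and $G=F+\nabla g$. Then $-\Delta v+\nabla q=F$ and $\Delta q=\dive G$. Moreover,
\[
\mathcal F_1:=\nor{|x|^{-k}(|F|+|G|)}\le C(\mathcal F+\delta X).
\]
We shall prove $Q+Z\le k^C\mathcal F_1$. By density in $H^2\times H^1$, we may assume for this purpose that $U$ is smooth, with $v=0$ and $\partial_yv_n=0$ on the wall. The functions
\[
\Phi_1=2v_n-yq,\qquad\Phi_2=q+\partial_y\Phi_1=2\partial_yv_n-y\partial_yq
\]
vanish on the wall and satisfy
\[
\Delta\Phi_1=-2F_n-y\dive G,\qquad\Delta\Phi_2=\dive G+\partial_y\Delta\Phi_1 .
\]
So for odd $\phi$, integrating over the half space,
\begin{align*}
\int\Phi_1\Delta\phi&=\int-2F_n\phi+G\cdot\nabla(y\phi),\\
\int\Phi_2\Delta\phi&=\int2F_n\partial_y\phi-G\cdot\nabla(\phi+y\partial_y\phi).
\end{align*}
By (\ref{mellin}) with $l=k+2$ and $l=k+1$,
\[
\nor{|x|^{-k-2}\Phi_1}+\nor{|x|^{-k-1}\Phi_2}\le Ck^2\mathcal F_1 .
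\]
Testing the equation for $\Phi_1$ with $|x|^{-2k-2}\overline{\Phi_1}$ gives $\||x|^{-k-1}\nabla\Phi_1\|\le Ck^3\mathcal F_1$. Since $q=\Phi_2-\partial_y\Phi_1$, we get $Q\le Ck^3\mathcal F_1$. The identity $\int v\Delta\phi=-\int(q\nabla\phi+F\phi)$ then gives $Z\le Ck^5\mathcal F_1$. By (\ref{XQZ}), $X\le k^C(\mathcal F+\delta X)$.

{\it Large scales.} Now $Z\le\delta X$. Let $Y=\||x|^{-k-1}\nabla v\|$, so that $Y\le X$. Integration by parts, and integration along vertical lines, give
\[
Y^2\le CkZX\le Ck\delta X^2,\qquad\int_{y=0}|x|^{-2k-1}|\nabla v|^2\le CkYX .
\]
For even $\phi$, testing the equation with $\nabla\phi$ gives
\[
\int q\Delta\phi=-\int f\cdot\nabla\phi-\lambda\int g\phi+\int\nabla v:\nabla^2\phi+\int_{y=0}\partial_yv\cdot\nabla\phi .
\]
Take $\phi$ from (\ref{mellin}), with $l=k+1$ and $\||x|^lh\|\le1$. Integration along vertical lines shows that $\int_{y=0}|x|^{2k+1}|\nabla\phi|^2\le Ck^5$. We obtain $Q\le k^C(\mathcal F+\delta^{1/4}X)$, and (\ref{XQZ}) gives $X\le k^C(\mathcal F+\delta^{1/4}X)$.

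In both cases the last term is absorbed if $C_0$ is large.
\end{proof}

\subsection{Gluing the weights.}
\begin{proof}[Proof of Theorem \ref{power}]
First let $|\lambda|=1$. Put
\[
\theta=N^{-1/200},\qquad\kappa=\lceil N^{1-1/400}\rceil,\qquad L=\lceil C_0\log N\rceil+2 .
\]
Let $H\in C^1(\R)$ vanish for $s\le-L$, satisfy $H''=\kappa$ on $(-L,L)$, and be affine for $s\ge L$. Then $0\le H'\le2L\kappa=o(N')$. For each integer $i\in[-L,L]$, let $T_i$ be the tangent line to $H$ at $i$. Its slope $H'(i)$ is an integer. Recalling that $s=-\log|x|$, define
\begin{align*}
\psi_i&=ki+H(i)+\psi_{k+H'(i),\theta}(e^ix-\theta e_n)&&\text{on }A_i=\{|s-i|\le2\},\quad|i|<L,\\
\psi_{\pm L}&=ks+T_{\pm L}(s)&&\text{on }A_{\pm L}=\{\pm s\ge L-2\}.
\end{align*}
In all cases $\psi_i=ks+T_i(s)+O(\theta N)$ on $A_i$. For test pairs supported in $A_i$, estimate (\ref{Cd}) holds with weight $\psi_i$ and constant $N^C$. For $|i|<L$ this is Theorem \ref{convex}(b), after scaling. For $i=\pm L$ it is Lemma \ref{gap}.

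Let $\Psi_k(x)=\max\{\psi_i(x):x\in A_i\}$. Choose cut-offs $\eta_i(s)$ supported in $A_i$, with bounded derivatives, and equal to $1$ for $|s-i|\le1$. For $i=\pm L$ we require $\eta_i=1$ on the whole half line $\pm s\ge L-1$.

We have $T_i\le H$ everywhere, and $T_i\le H-\kappa/2$ on the support of $1-\eta_i$. On the other hand, the index $i'$ closest to $s$ satisfies $T_{i'}(s)\ge H(s)-\kappa/8$. Since $\theta N=o(\kappa)$, it follows that
\[
\Psi_k=ks+H(s)+O(\kappa),\qquad\psi_i\le\Psi_k-\kappa/4\quad\text{on }A_i\cap\operatorname{supp}(1-\eta_i).
\]
In particular, the maximum defining $\Psi_k(x)$ is attained at an index for which $\eta_i=1$ near $x$. The commutators with $\eta_i$ add at most $C|U|_*$ to $|f|+|x||g|_*$. Therefore
\begin{align*}
\nor{e^{\Psi_k}|U|_*}&\le\sum_i\nor{e^{\psi_i}|\eta_iU|_*}\\
&\le N^C\Big(\nor{e^{\Psi_k}(|f|+|x||g|_*)}+e^{-\kappa/4}\nor{e^{\Psi_k}|U|_*}\Big).
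\end{align*}
Absorbing the last term gives (\ref{Cd}). When $k$ increases by $1$, each $\psi_i$ increases by $s+O(\theta)$, and so does $\Psi_k$.

For general $\lambda\ne0$, we dilate by $|\lambda|^{1/2}$ and add a suitable constant to each weight. With $s_\lambda=\frac12\log|\lambda|$, this gives weights that satisfy (\ref{Cd}) and
\[
\Psi_k=ks+H(s-s_\lambda)-H(-s_\lambda)+O(\kappa),\qquad\Psi_k-\Psi_{k-1}=s+O(\theta).
\]
Since $0\le H'\le o(N')$ and $\kappa=o(N')$, (\ref{Psi}) follows.
\end{proof}

\end{document}
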